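\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Strong sums of projections]{A short proof of the theorem on strong sums of projections in type ${\rm II}$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a positive operator in a type ${\rm II}$ factor with trace $\tau$, and let $A_+$ and $A_-$ be its excess and defect parts. Answering a question of Kaftal, Ng and Zhang, Cao, Fang and Yao showed that $A$ is a strong sum of projections whenever $\tau(A_+)\geq\tau(A_-)$. We give a proof of about one page which uses only the comparison of projections and the basic properties of the trace. The idea is to cancel the surplus $\tau(A_+)-\tau(A_-)$ by adjoining a kernel of that size to $A$. We also show that the case $\tau(A_-)=\infty$ requires a cardinality condition, automatic in countably decomposable factors, and we determine this condition exactly.
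\end{abstract}

\maketitle

\section{Introduction}

When is a positive operator a sum of projections? Fillmore~\cite{Fil} settled the question for matrices, where the trace has to be an integer no smaller than the rank. On an infinite dimensional separable space, Dykema, Freeman, Kornelson, Larson, Ordower and Weber~\cite{DFK} showed that essential norm greater than one is enough, if strongly convergent sums are allowed.

Kaftal, Ng and Zhang~\cite{KNZ} studied the problem in a countably decomposable factor $\M$. For $A\in\M^+$, with spectral measure $\chi_A$ and range projection $R_A$, they introduced the \emph{excess part} $A_+=(A-I)\chi_A(1,\infty)$ and the \emph{defect part} $A_-=(I-A)\chi_A(0,1)$, so that
\begin{equation}\label{E:parts}
A=R_A+A_+-A_-.
\end{equation}
Call $A$ a \emph{strong sum of projections} if $A=\sum_\alpha P_\alpha$ in the strong operator topology for some family of projections $P_\alpha\in\M$. (If $\M$ is countably decomposable, applying a faithful normal state shows that only countably many $P_\alpha$ are nonzero.) They characterized these operators in types ${\rm I}$ and ${\rm III}$. In type ${\rm II}$ they found the necessary condition $\tau(A_+)\geq\tau(A_-)$, and proved it sufficient when $A$ is diagonalizable or $\tau(A_+)=\infty$. Sufficiency in general, their Question 5.4, is due to Cao, Fang and Yao~\cite{CFY}. Our purpose is to give a short proof of that result.

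\begin{thm}\label{T:main}
Let $\M$ be a type ${\rm II}$ factor with a faithful normal semifinite trace $\tau$, and let $A\in\M^+$ satisfy $\tau(A_+)\geq\tau(A_-)$. If $\tau(A_-)=\infty$, assume also that $R_{A_-}$ is countably decomposable. Then $A$ is a strong sum of projections.
\end{thm}

The assumption on $R_{A_-}$ always holds in the setting of~\cite{KNZ}, and in particular on a separable Hilbert space. It is not written in~\cite[Theorem 1.1]{CFY}, but the proof there invokes~\cite[Theorem 6.6]{KNZ}, which assumes that $\M$ is countably decomposable. Without some such assumption the statement is false. Theorem~\ref{T:large} below decides all the cases left out of Theorem~\ref{T:main}, so we obtain the conclusion of~\cite[Theorem 1.1]{CFY} in every case in which it is true.

The proof in~\cite{CFY} first treats operators of trace one in a type ${\rm II}_1$ factor, by a theorem on zero block diagonals. Three further arguments are then needed. A positive surplus $\tau(A_+)-\tau(A_-)$ is handled by the iterated $2\times2$ construction of~\cite[Section 5]{KNZ}. Type ${\rm II}_\infty$ is reduced to type ${\rm II}_1$ by an inductive choice of finite projections commuting with $A$. The case $\tau(A_+)=\infty$ is quoted from~\cite[Theorem 6.6]{KNZ}. We replace all three by one observation, Proposition~\ref{P:kernel}. Adjoining a kernel to $A$ cancels the surplus, and this can be done for a compression of $A$ by a projection which need not commute with $A$. No result of~\cite{CFY} or~\cite{KNZ} is assumed.

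Several ideas do come from these papers. Theorem~\ref{T:zero} and its maximality argument are those of~\cite[Theorem 2.4]{CFY}, which was inspired by Choi and Wu~\cite{CW}. Conjugation by $|X|^{-1/2}$ in Lemma~\ref{L:iso} is also from~\cite{CFY}; a spectral cut-off lets us avoid the unbounded operators and the division into types used there. The passage from a block diagonal to a sum of projections is that of~\cite[Proposition 3.1]{KNZ}, which Dragan and Kaftal~\cite{DK} extended to sums of positive operators. The surplus appears as the trace of a kernel projection in the proof of necessity in~\cite[Theorem 3.3]{KNZ}, and our construction reverses that computation.

The paper is arranged as follows. Section 2 constructs isotropic projections. Section 3 proves Theorem~\ref{T:main} when $\tau(A_+)<\infty$, in types ${\rm II}_1$ and ${\rm II}_\infty$ at once. Section 4 deduces the case $\tau(A_+)=\infty$. Section 5, which is not needed for Theorem~\ref{T:main}, treats factors that are not countably decomposable.

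For the finer question of finite sums in type ${\rm II}_1$ factors, see~\cite{CFY2}, which builds on~\cite{CFY}. The standard facts on projections and traces that we use can be found in~\cite{KR,Tak}.

\section{Isotropic projections}

A projection $E$ is \emph{isotropic} for $X$ if $EXE=0$.

\begin{lem}\label{L:iso}
Let $X$ be a self-adjoint element of a factor $\M$ such that neither $X\geq0$ nor $X\leq0$. Then $X$ has a nonzero isotropic projection $E\in\M$ with $E\leq R_X$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ so that $e=\chi_X[\varepsilon,\infty)$ and $f=\chi_X(-\infty,-\varepsilon]$ are nonzero. By comparison, there is a nonzero partial isometry $V\in\M$ with $V^*V\leq e$ and $VV^*\leq f$. Put $W=V^*V+V$, so that $eW=V^*V$ and $fW=V$. The operator $|X|^{-1/2}$ is bounded and invertible on the range of $e+f$. Hence $Y=|X|^{-1/2}W$ is a nonzero element of $\M$, and
\[
Y^*XY=W^*(e-f)W=V^*V-V^*V=0.
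\]
Let $E$ be the range projection of $Y$. Then $EXE=0$ and $0\neq E\leq e+f$.
\end{proof}

Recall that if $K=\sum_\alpha E_\alpha$ is an orthogonal sum of projections, and $KXK$ is positive or lies in $\M\cap L^1(\M,\tau)$, then the normality of the trace gives
\begin{equation}\label{E:trace}
\tau(KXK)=\sum_\alpha\tau(E_\alpha XE_\alpha).
\end{equation}

\begin{thm}\label{T:zero}
Let $\M$ be a factor with a faithful normal semifinite trace $\tau$. Let $X=X^*\in\M$, and let $K\in\M$ be a projection with $KXK\in L^1(\M,\tau)$ and $\tau(KXK)=0$. Then $K$ is an orthogonal sum of projections of $\M$ that are isotropic for $X$.
\end{thm}

\begin{proof}
Take a maximal orthogonal family $\{E_\alpha\}$ of nonzero subprojections of $K$ isotropic for $X$, and put $F=K-\sum_\alpha E_\alpha$. By~\eqref{E:trace}, $\tau(FXF)=0$. If $FXF\neq0$, then it is neither positive nor negative, since $\tau$ is faithful. Lemma~\ref{L:iso}, applied to $FXF$, then gives a nonzero $E\leq F$ with $EXE=0$, contrary to maximality. So $FXF=0$, and maximality forces $F=0$.
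\end{proof}

\section{Finite trace case}

From now on $\M$ is a type ${\rm II}$ factor with a faithful normal semifinite trace $\tau$, and $A\in\M^+$.

\begin{prop}\label{P:kernel}
Let $G\leq R_A$ be a projection in $\M$ such that
\begin{equation}\label{E:good}
\tau(GA_-G)\leq\tau(GA_+G)<\infty.
\end{equation}
Then $A^{1/2}GA^{1/2}$ is a strong sum of projections in $\M$.
\end{prop}

\begin{proof}
Identify $\M$ with the corner $\M\otimes e_{11}$ of the type ${\rm II}_\infty$ factor $\N=\M\,\overline{\otimes}\,\B(\ell^2)$, and extend $\tau$ to $\N$ as $\tau\otimes{\rm Tr}$. We write $I$ for the unit of $\M$ and $I_\N$ for that of $\N$. The infinite projection $I_\N-I$ has subprojections of every finite trace, so we may choose a projection $Q\leq I_\N-I$ in $\N$ with
\[
\tau(Q)=\tau(GA_+G)-\tau(GA_-G).
\]
Put $K=G+Q$. Since $AQ=0$ and $G\leq R_A$, \eqref{E:parts} gives
\[
K(A-I_\N)K=GA_+G-GA_-G-Q.
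\]
This operator lies in $L^1(\N,\tau)$ and has trace zero. By Theorem~\ref{T:zero}, $K=\sum_\alpha E_\alpha$ for projections $E_\alpha\in\N$ with $E_\alpha AE_\alpha=E_\alpha$. The last equation says that $A^{1/2}E_\alpha$ is a partial isometry. Therefore $P_\alpha=A^{1/2}E_\alpha A^{1/2}$ is a projection, and it belongs to $I\N I=\M$. Finally,
\[
\sum_\alpha P_\alpha=A^{1/2}(G+Q)A^{1/2}=A^{1/2}GA^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} when $\tau(A_+)<\infty$]
Take $G=R_A$ in Proposition~\ref{P:kernel}.
\end{proof}

\noindent{\bf Remark:}\, The type of $\M$ was used only to find $Q$. In a type ${\rm I}$ factor, $Q$ exists whenever the surplus is a nonnegative integer. So the same proof gives sufficiency in Fillmore's theorem and in the finite trace case of~\cite[Theorem 1.1(i)]{KNZ}.

\section{Infinite trace case}

Write $p=R_{A_+}=\chi_A(1,\infty)$ and $q=R_{A_-}=\chi_A(0,1)$ as orthogonal sums of nonzero projections of finite trace,
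\begin{equation}\label{E:split}
p=\sum_{i\in\Lambda}p_i,\qquad q=\sum_{j\in\Gamma}q_j.
\end{equation}
The summands need not commute with $A$. The numbers $a_i=\tau(p_iA_+p_i)$ and $b_j=\tau(q_jA_-q_j)$ are finite and strictly positive. By~\eqref{E:trace}, $\sum_i a_i=\tau(A_+)$ and $\sum_j b_j=\tau(A_-)$.

\begin{proof}[Proof of Theorem~\ref{T:main} when $\tau(A_+)=\infty$]
The set $\Gamma$ is countable, because either $\sum_j b_j<\infty$ or $q$ is countably decomposable. The sum $\sum_i a_i$ stays infinite when finitely many terms are removed. Hence we can choose, one after another, pairwise disjoint finite sets $\Lambda_j\subseteq\Lambda$ with
\begin{equation}\label{E:match}
\sum_{i\in\Lambda_j}a_i\geq b_j\qquad(j\in\Gamma).
\end{equation}
Put $G_j=q_j+\sum_{i\in\Lambda_j}p_i$. Since $A_+q=A_-p=0$,
\[
\tau(G_jA_-G_j)=b_j\leq\sum_{i\in\Lambda_j}a_i=\tau(G_jA_+G_j)<\infty.
\]
Thus each $G_j$ satisfies~\eqref{E:good}. So do $\chi_A\{1\}$ and the unused $p_i$, since they are annihilated by $A_-$ and $A_+\chi_A\{1\}=0$. All these projections together form an orthogonal family $\mathcal G$ with sum $R_A$, and so
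\[
A=\sum_{G\in\mathcal G}A^{1/2}GA^{1/2}.
\]
By Proposition~\ref{P:kernel} each term is a strong sum of projections. Strong sums of positive operators may be regrouped freely, so $A$ is one as well.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Factors that are not countably decomposable}

We keep the notation of Section 4. A countable orthogonal sum of projections of finite trace is countably decomposable. So in the cases not covered by Theorem~\ref{T:main}, the set $\Gamma$ in~\eqref{E:split} is uncountable.

\begin{thm}\label{T:large}
Suppose that $\Gamma$ is uncountable. Then $A$ is a strong sum of projections if and only if $|\Gamma|\leq|\Lambda|$.
\end{thm}

\begin{proof}
Suppose $|\Gamma|\leq|\Lambda|$. Then $|\Lambda|=|\Lambda\times\Gamma|$, so $\Lambda$ can be partitioned into uncountable sets indexed by $\Gamma$. The $a_i$ have infinite sum over each of these, so the $j$-th set contains a finite set $\Lambda_j$ satisfying~\eqref{E:match}. The rest of the proof in Section 4 applies unchanged.

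Conversely, let $A=\sum_\alpha P_\alpha$. After splitting the summands, we may assume that each has finite trace. We have
\[
\sum_\alpha\tau(p_iP_\alpha p_i)=\tau(p_iAp_i)<\infty,\qquad
\sum_j\tau(P_\alpha q_jP_\alpha)\leq\tau(P_\alpha)<\infty.
\]
So for each $i$ there are only countably many $\alpha$ with $p_iP_\alpha\neq0$, and for each $\alpha$ there are only countably many $j$ with $q_jP_\alpha\neq0$.

Fix $j\in\Gamma$. Since $q_jA\neq0$, there is an $\alpha$ with $q_jP_\alpha\neq0$. We claim that $p_iP_\alpha\neq0$ for some $i$. Otherwise $A_+P_\alpha=0$, and $P_\alpha\leq A$ together with~\eqref{E:parts} gives
\[
P_\alpha\leq P_\alpha AP_\alpha\leq P_\alpha-P_\alpha A_-P_\alpha.
\]
Then $A_-^{1/2}P_\alpha=0$, so $qP_\alpha=0$, a contradiction. Thus every $j$ is linked through some $\alpha$ to some $i$, and each $i$ is linked to only countably many $j$. Hence $|\Gamma|\leq\aleph_0\cdot|\Lambda|$. As $\Gamma$ is uncountable, $|\Gamma|\leq|\Lambda|$.
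\end{proof}

\noindent{\bf Remark:}\, Let $\M=\M_0\,\overline{\otimes}\,\B(\K)$, where $\M_0$ is a type ${\rm II}_1$ factor and $\K$ is a nonseparable Hilbert space. Let $p=I\otimes p_0$, where $p_0$ has separable infinite dimensional range, and let $A=2p+\frac12(I-p)$. Then $\tau(A_+)=\tau(A_-)=\infty$, but we can take $\Lambda$ countable while $\Gamma$ is uncountable. So $A$ is not a strong sum of projections, and the assumption on $R_{A_-}$ cannot simply be deleted from Theorem~\ref{T:main}.

\end{document}
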